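\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Generic Mordell--Lang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
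We prove the Mordell--Lang conjecture for a class of groups of infinite rank, generated by algebraic points with large Galois groups. For example, let $E$ be an elliptic curve over $\Qbar$, and let $\Gamma$ be generated by all points whose $x$-coordinate is the square of a root of a Legendre polynomial. Then every subvariety of $E^n$ meets $\Gamma^n$ in finitely many cosets, and the Zilber--Pink conjecture relative to $\Gamma$ holds for transverse curves in $E^n$. We prove similar results for Laguerre, Hermite, and truncated exponential polynomials, and a Mordell--Lang theorem in arbitrary abelian varieties. For tori we find a necessary and sufficient condition: apart from rational norms, the only obstruction comes from roots of sparse polynomials. This answers a question of Bary-Soroker and Kadets.
\end{abstract}
\maketitle

\section{Introduction}
The Manin--Mumford conjecture is the weakest of three statements about unlikely intersections in algebraic groups. The other two are the conjectures of Mordell--Lang and of Zilber--Pink. The former is a theorem of Laurent, Faltings, Vojta, and McQuillan \cite{Lau,Fal,Voj,McQ}:
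\begin{quote}\it
Let $G$ be a complex semiabelian variety and $\Gamma\subseteq G(\C)$ a subgroup of finite rank. Then the Zariski closure of any subset of $\Gamma$ is a finite union of cosets.
\end{quote}
Here a \emph{coset} is a translate of a connected algebraic subgroup. We write $Z(X)$ for the union of the positive-dimensional cosets contained in a closed set $X\subseteq G$.

Bary-Soroker and Kadets \cite{BK}, extending a theorem of Binyamini, Kiro, and Pila on roots of Laguerre polynomials, proved a Manin--Mumford theorem for any set $\calS\subseteq\Qbar$ whose elements have large, independent Galois groups. They asked whether such sets satisfy stronger unlikely intersection statements, and in particular considered Mordell--Lang for the group generated by $\calS$, which has infinite rank. They showed that this can fail: the roots of the trinomials $t^{p+3}+2t^p+6$ produce infinitely many points on the line $x+2y+6=0$ \cite[Remark 1.8]{BK}.

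We determine exactly when such a failure occurs, and prove Mordell--Lang for groups arising from classical polynomials, both in tori and in abelian varieties.

\begin{definition}\label{def:classical}\noindent
\begin{enumerate}
\item A subgroup $\Gamma$ of $\G_m$ or of an elliptic curve is a \emph{Mordell--Lang group} if, for every $n$, the Zariski closure of any subset of $\Gamma^n$ is a finite union of cosets.
\item A set $\calS\subseteq\Qbar$ is \emph{classical} if it is one of the following:
\begin{itemize}
\item the roots of the truncated exponentials $e_n(x)=\sum_{i\le n}x^i/i!$;
\item the roots of the Laguerre polynomials $L_n^{(a)}$, for a fixed $a\in\Q\smallsetminus\Z_{<0}$;
\item the squares of the nonzero roots of the Hermite polynomials $H_n$;
\item the squares of the nonzero roots of the Legendre polynomials $P_n$.
\end{itemize}
\item A subset $\calS'$ of a Galois-stable set $\calS$ is \emph{incomplete} if $|O\smallsetminus\calS'|\to\infty$ as $O$ runs over the Galois orbits in $\calS$.
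\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:classical}
Let $\calS$ be classical, and let $\calS'\subseteq\calS$ be infinite and incomplete. The following are Mordell--Lang groups of infinite rank, and remain so after adding any group of finite rank.
\begin{enumerate}
\item The subgroup of $\Qbar^\times$ generated by the elements of $\calS'$ and their square roots.
\item The subgroup of $E(\Qbar)$ generated by the points with $x$-coordinate in $\calS'$, where $E\colon y^2=f(x)$ is any elliptic curve over $\Qbar$ in Weierstrass form.
\end{enumerate}
For Legendre polynomials, \textup{(2)} also holds with $\calS'=\calS$.
\end{theorem}

\begin{remark}
The roots greater than $1$ of the polynomials $L_n^{(0)}$ form an incomplete set \cite[Theorem 8.1.3]{Sze}. So every unit equation has only finitely many nondegenerate solutions in the group they generate. Some roots must be omitted in (1): the product of all roots of $L_n^{(0)}$ is $n!$, and the factorials generate $\Q_{>0}^\times$.
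\end{remark}

For curves we also prove the Zilber--Pink statement.

\begin{theorem}\label{thm:ZP-intro}
Let $\Gamma\subseteq E(\Qbar)$ be any of the groups in Theorem~\ref{thm:classical}\textup{(2)}. Let $X\subseteq E^n$ be an irreducible curve over $\Qbar$ contained in no proper coset. Then $X$ has only finitely many points in $\bigcup_B(\Gamma^n+B)$, where $B$ runs over all algebraic subgroups of codimension at least $2$.
\end{theorem}

The proof of Theorem~\ref{thm:ZP-intro} uses the abelian Zilber--Pink theorem of the recent preprint \cite{OAI}. Our Mordell--Lang results do not use it. The Legendre case of both theorems rests on the Galois groups computed by Nguyen-Dang \cite{ND}, following Deng's proof of irreducibility \cite{Deng}.

The Zilber--Pink theorems of \cite{HP,OAI} allow translation by groups of finite rank. Infinite sets of special points on elliptic curves, such as Heegner points, were studied by Buium and Poonen \cite{BP} and by Pila and Tsimerman \cite{PT}. Their results, like those of \cite{BK}, concern relations among a bounded number of special points. In our theorems each coordinate is a combination of arbitrarily many special points, with arbitrary coefficients.

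Our proofs start from the Galois-theoretic condition of \cite[Definition 1.6]{BK}, which we state for a smooth curve $D$ over a number field $K_0$. An \emph{orbit} means an orbit of $\Gal(\Qbar/K_0)$.

\begin{definition}
A union of orbits $\calS\subseteq D(\Qbar)$ is \emph{generic} if it has finitely many orbits of each size and, after discarding finitely many orbits, the following hold.
\begin{enumerate}
\item The Galois group acts on each orbit of size $d$ as $A_d$ or $S_d$.
\item Distinct orbits have distinct splitting fields.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:tori}
For a generic set $\calS\subseteq\Qbar^\times$, with $K_0=\Q$, the following are equivalent.
\begin{enumerate}
\item For every $k$, only finitely many elements of $\calS$ are roots of nonzero polynomials in $\Q[t]$ with at most $k$ terms.
\item Every incomplete subset of $\calS$ generates a Mordell--Lang group.
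\item For every closed $X\subseteq\G_m^n$ over $\Qbar$, the points of $X\smallsetminus Z(X)$ with coordinates in the group generated by $\calS$ are defined over a single number field.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:classical} and \ref{thm:tori} come from one general result. Let $\calS\subseteq D(\Qbar)$ be generic. Over $\Qbar$, fix a finite Galois cover $\pi\colon C\to D$ of smooth irreducible curves with group $H$, a semiabelian variety $G$, a finitely generated $H$-stable group $M$ of morphisms $C\to G$, and a subgroup $\Gamma_0\subseteq G(\Qbar)$ of finite rank. (A cover that is not Galois may be replaced by its Galois closure.) For $\calS'\subseteq\calS$ put
\[
\Gamma(\calS')=\Gamma_0+\bigl\langle\psi(c):\ \psi\in M,\ \pi(c)\in\calS'\bigr\rangle .
\]

\begin{definition}\label{def:thick}
The set $\calS$ is \emph{thick} if, for every closed $X\subseteq G$ over $\Qbar$ and every $k$, only finitely many orbits $O\subseteq\calS$ have the following property: there are $Q\in G(\Qbar)$ and $\psi\in M$ such that $Q+\psi(C)\not\subseteq X$, while
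\[
\pi\bigl(\{c: Q+\psi(c)\in X\}\bigr)
\]
contains all but at most $k$ points of $O$.

A subset $\calS'\subseteq\calS$ is \emph{admissible} in each of the following two cases.
\begin{enumerate}
\item[(a)] $\calS'$ is incomplete.
\item[(b)] $G$ is an abelian variety and, for every $r$, all but finitely many of the sets $\pi^{-1}(O)$ are irreducible over every field of definition of $\pi$ of degree at most $r$ over $K_0$.
\end{enumerate}
\end{definition}

The irreducibility in (b) is automatic when $H$ is trivial.

\begin{theorem}[Generic Mordell--Lang]\label{thm:GML}
If $\calS$ is generic and thick and $\calS'$ is admissible, then the Zariski closure of any subset of $\Gamma(\calS')$ is a finite union of closures of sets
\[
Q+B+\psi_1(C)+\dots+\psi_k(C),
\]
where $Q\in G(\Qbar)$, $B$ is a connected algebraic subgroup, $k\ge0$, and $\psi_i\in M$.
\end{theorem}

The curves $\psi_i(C)$ cannot be avoided, since they contain the generators. They are cosets in Theorem~\ref{thm:classical}. When $G$ is an abelian variety, we show that every classical set is thick for every $\pi$ and $M$. The same is true of any generic set with enough tame ramification (Proposition~\ref{prop:thick}).

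Our results do not cover the division group of $\Gamma(\calS')$, except through Theorem~\ref{thm:ZP-intro}, and we leave the following open.

\begin{question}
Does Theorem~\ref{thm:ZP-intro} extend to subvarieties of higher dimension?
\end{question}

Section~\ref{sec:GML} proves Theorem~\ref{thm:GML}. The idea is that a point of $X$ involving many generators has Galois conjugates forming a large combinatorial cube, which forces a coset inside $X$. For a point involving few generators, thickness lets us replace them by indeterminates, and the rank becomes finite. Sections~\ref{sec:tori} and \ref{sec:abelian} study thickness in tori and in abelian varieties. Section~\ref{sec:ZP} treats the Zilber--Pink problem, and Section~\ref{sec:classical} checks all the hypotheses for classical sets.

\section{Proof of Theorem \ref{thm:GML}}\label{sec:GML}

Fix a closed set $X\subseteq G$ over $\Qbar$. Let $K\supseteq K_0$ be a number field over which $\pi$, $G$, $X$, and the elements of $H$ and $M$ are defined, and such that every element of $\Gamma_0$ has a positive multiple in $G(K)$.

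Let $d_0$ be a large integer, and call an orbit \emph{large} if it has at least $d_0$ points. We impose finitely many lower bounds on $d_0$ below, each depending only on $X$ and the fixed data. In particular, large orbits avoid the branch locus of $\pi$.

Let $F$ be the Galois closure over $K_0$ of the field generated by $K$, by all points having a positive multiple in $G(K)$, and by the finitely many points of $C$ above the orbits that are not large. Then no $A_d$ with $d\ge d_0$ is a composition factor of a finite quotient of $\Gal(F/K_0)$. Indeed, the nonabelian composition factors contributed by division points are sections of groups $\GL_r(\F_p)$ with $r=2\dim G$. For $q\in\{3,5\}\smallsetminus\{p\}$, a $q$-subgroup of $\GL_r(\F_p)$ is monomial over $\overline\F_p$, so it has an abelian normal subgroup of rank at most $r$ and index at most $r!$. On the other hand, $A_d$ contains $(\Z/q)^{\lfloor d/q\rfloor}$. The other generators of $F$ contribute only sections of a fixed finite group or of $S_{d_0-1}$.

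\subsection{Moves and weights}
Fix an odd prime $\ell>|H|$. Let $\Sigma$ be a finite union of large orbits and $\Omega=\pi^{-1}(\Sigma)$. A \emph{move} is a permutation of $\Omega$ of order $\ell$, induced by $\Gal(\Qbar/F)$, which acts on $\Sigma$ as an $\ell$-cycle and fixes every point of $\Omega$ not lying above that cycle. Its \emph{support} is the set of $\ell$ points of the cycle.

\begin{lemma}\label{lem:moves}
Every $\ell$-cycle contained in an orbit of $\Sigma$ is induced by a move.
\end{lemma}

\begin{proof}
We begin as in \cite[Lemma 2.1]{BK}. Let $\Theta\subseteq\prod S_{d_i}$ be the Galois group of $\Sigma=\bigcup O_i$ over $K_0$. Its commutator subgroup $\Theta'$ surjects onto each $A_{d_i}$. The kernel of the action of $\Theta$ on $O_i$ is the centralizer of this quotient of $\Theta'$. The splitting fields are distinct, so the quotients are distinct, and $\Theta'=\prod A_{d_i}$ by Goursat's lemma. The image of $\Gal(\Qbar/F)$ is normal in $\Theta$, and the quotient has no composition factor $A_{d_i}$. Hence the image contains $\Theta'$.

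Given an $\ell$-cycle $\kappa$, choose $\sigma_0\in\Gal(\Qbar/F)$ inducing $\kappa^u$, where $u|H|\equiv1\pmod\ell$. The fibers of $\Omega\to\Sigma$ are $H$-torsors, and the Galois action commutes with $H$. So an automorphism preserving a fiber acts on it with order dividing $|H|$. Thus $\sigma_0^{|H|}$ is the required move.
\end{proof}

Let $M_0\subseteq M$ be the subgroup of constant maps. Let $\Gamma_1\subseteq G(F)$ be the finite rank group generated by $\Gamma_0$, $M_0$, and the points $\psi(c)$ with $c$ above an orbit that is not large. A \emph{weight} is a map $\xi\colon\Omega\to M/M_0$ such that $\xi(hc)=\xi(c)\circ h^{-1}$ for $h\in H$. A point $P$ \emph{has weight $\xi$} if
\[
P\in\Gamma_1+\sum_{\alpha\in\Sigma}\psi_\alpha(c_\alpha),
\]
where $c_\alpha$ lies above $\alpha$ and $\psi_\alpha$ represents $\xi(c_\alpha)$. This condition does not depend on the choice of $c_\alpha$ and $\psi_\alpha$. Every point of $\Gamma(\calS')$ has, for a suitable $\Sigma$, a weight supported above $\calS'$.

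If $P$ has weight $\xi$ and $\sigma$ is a move, then $\sigma P$ has weight $\sigma\xi=\xi\circ\sigma^{-1}$. Moves with pairwise disjoint supports affect different terms of the sum, so they satisfy
\begin{equation}\label{eq:cube}
\sigma_1\cdots\sigma_rP=P+\sum_{i=1}^r(\sigma_iP-P).
\end{equation}

\begin{lemma}\label{lem:indep}
Fix $k$ and let $d_0$ be large. Assume that $\calS$ is thick, or that $C$ is $\G_m$ or an elliptic curve, $G=C^n$, and $M$ consists of homomorphisms. If $P$ has a nonzero weight supported above at most $k$ points, then $P\notin G(F)$. In particular, $P$ has infinite order.
\end{lemma}

\begin{proof}
Suppose that $\sum_i\psi_i(c_i)\in G(F)$, where the at most $k$ points $\alpha_i=\pi(c_i)$ are distinct and $\psi_1$ is nonconstant. If the support of a move $\sigma$ contains $\alpha_1$ and no other $\alpha_i$, then $\psi_1(\sigma c_1)=\psi_1(c_1)$. The point $\sigma\alpha_1$ can be any point of the orbit other than the $\alpha_i$. This contradicts thickness, applied to the closed set $\{0\}$.

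Under the second assumption, $\sigma c_1-c_1$ is a torsion point, so it is defined over $F$. This is impossible, because some move fixes $c_1$ and displaces $\sigma c_1$.
\end{proof}

\begin{lemma}\label{lem:support}
Fix $r$ and let $d_0$ be large. Let $P$ have weight $\xi$, and suppose that there do not exist $r$ moves with pairwise disjoint supports, each of which changes $\xi$. Then
\begin{equation}\label{eq:decomp}
P=P_0+\psi_1(c_1)+\dots+\psi_k(c_k),\qquad k<r\ell,
\end{equation}
where the $\psi_i\in M$ are nonconstant, the $\pi(c_i)\in\Sigma$ are distinct, and $P_0$ has a weight $\xi_0$ such that every move fixes both $P_0$ and $\xi_0$.

If $\xi$ is supported above an admissible set $\calS'$, then $P_0$ lies in a group $\Gamma_2$ of finite rank which is independent of $P$ and $\Sigma$.
\end{lemma}

\begin{proof}
Take a maximal family of moves with disjoint supports that change $\xi$, and let $T$ be the union of the supports. Then $|T|<r\ell$, and every move supported outside $T$ fixes $\xi$. Let $N$ be the group generated by all moves. We claim that $\xi(c)=\xi(c')$ whenever $c'\in Nc$ and $\pi(c),\pi(c')\notin T$.

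Let $O$ be the orbit containing $\pi(c)$, and let $d=|O|$. Join two points of $\pi^{-1}(O)$ if a move takes one to the other. This graph has $|H|d$ vertices, each of degree at least $d-1$. Its components therefore have diameter less than $3|H|$. So $c'=\tau_1\cdots\tau_s c$ for some moves $\tau_i$, with $s<3|H|$.

Let $U$ be the union of the supports of the $\tau_i$. For each $\beta\in U\cap T$, choose a move supported on $\beta$ and on $\ell-1$ points outside $U\cup T\cup\{\pi(c),\pi(c')\}$, these supports being disjoint. Their product $\nu$ fixes $c$ and $c'$, and $\nu U\cap T=\emptyset$. The moves $\nu\tau_i\nu^{-1}$ therefore fix $\xi$, and their product takes $c$ to $c'$. This proves the claim.

Every $N$-orbit in $\pi^{-1}(O)$ maps onto $O$, and $N$ commutes with $H$. So there is a unique $N$-invariant weight $\xi_0$ that agrees with $\xi$ away from $T$. Writing out $\xi-\xi_0$ gives \eqref{eq:decomp}. To see that a move $\sigma$ fixes $P_0$, represent the fibers above its support by $c,\sigma c,\dots,\sigma^{\ell-1}c$, and use the same representative of $\xi_0$ at all of these points.

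For the last assertion, consider the two cases of Definition~\ref{def:thick}. In case (a), each large orbit has a point outside $T\cup\calS'$. Hence $\xi_0=0$ and $P_0\in\Gamma_1$. In case (b), note that $\Gal(\Qbar/K)$ normalizes $N$, so it permutes the at most $|H|$ orbits of $N$ in $\pi^{-1}(O)$. Each of them is defined over an extension of $K$ of degree at most $|H|$, so there is only one. Thus $\xi_0$ is represented by a single $\psi_O$ on $\pi^{-1}(O)$, and
\[
|H|P_0\in\Gamma_1+\sum_O\sum_{c\in\pi^{-1}(O)}\psi_O(c)\subseteq\Gamma_1+G(K).
\]
The last group has finite rank by the Mordell--Weil theorem, and we let $\Gamma_2$ be its division group.
\end{proof}

\subsection{Points outside cosets}
The next lemma is a form of the classical device of intersecting a variety with its translates; compare \cite{BZ}.

\begin{lemma}\label{lem:cube}
There is $r=r(X)$ with the following property. If $Q_1,\dots,Q_r$ have infinite order and $P+\sum_{i\in I}Q_i\in X$ for all $I\subseteq\{1,\dots,r\}$, then $P\in Z(X)$.
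\end{lemma}

\begin{proof}
Embed $G$ in a projective space. The set $\{(x,Q):x+Q\in X\}$ is closed in $G\times G$. Hence there is $\delta$ such that every translate of $X$ is cut out in $G$ by forms of degree $\delta$. Let $r$ exceed the dimension of the space of these forms.

Put $X_0=X$ and $X_i=X_{i-1}\cap(X_{i-1}-Q_i)$. Each $X_i$ contains $P$ and is determined by the space of forms of degree $\delta$ vanishing on it. So $X_i=X_{i-1}$ for some $i$. Then $X_{i-1}+Q_i\subseteq X_{i-1}$, and $X$ contains $P+mQ_i$ for all $m\ge0$. The closure of these points is a translate of a positive-dimensional algebraic group.
\end{proof}

\begin{proposition}\label{prop:main}
Assume that $\calS$ is thick, and let $r=r(X)$. If $P\in X\smallsetminus Z(X)$ has weight $\xi$, then the hypothesis of Lemma~\ref{lem:support} holds, and the decomposition \eqref{eq:decomp} satisfies
\[
P_0+\psi_1(C)+\dots+\psi_k(C)\subseteq X.
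\]
\end{proposition}

\begin{proof}
If a move $\sigma$ changes $\xi$, then $\sigma P-P$ has infinite order by Lemma~\ref{lem:indep}. All conjugates of $P$ over $F$ lie on $X$. So \eqref{eq:cube} and Lemma~\ref{lem:cube} give the first assertion.

We prove by induction on $j$ that, for every product of moves $\nu$ and all $u_1,\dots,u_j\in C(\Qbar)$,
\[
P_0+\sum_{i\le j}\psi_i(u_i)+\sum_{i>j}\psi_i(\nu c_i)\in X.
\]
For $j=0$ this says that $\nu P\in X$. Assume it for some $j<k$, and write the left-hand side as $Q+\psi_{j+1}(\nu c_{j+1})$. For all but at most $k$ points $\beta$ in the orbit of $\pi(c_{j+1})$, there is a move $\sigma$ that fixes $\nu c_i$ for $i>j+1$ and takes $\nu c_{j+1}$ to a point $c$ above $\beta$. The induction hypothesis for $\sigma\nu$ gives $Q+\psi_{j+1}(c)\in X$. By thickness, $Q+\psi_{j+1}(C)\subseteq X$, which is the statement for $j+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GML}]
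It is enough to treat an irreducible $X$ in which $X\cap\Gamma(\calS')$ is dense. Let $B$ be the identity component of its stabilizer. Thickness and admissibility pass to $G/B$ and the image of $M$, so we may assume $B=0$. Then $Z(X)$ is a proper closed subset of $X$ \cite{Abr}.

By Proposition~\ref{prop:main} and Lemma~\ref{lem:support}, each $P\in\Gamma(\calS')\cap(X\smallsetminus Z(X))$ lies on a subvariety
\[
W_P=\overline{P_0+\psi_1(C)+\dots+\psi_k(C)}\subseteq X,\qquad P_0\in\Gamma_2,\quad k<r\ell.
\]
Choose $t_1,\dots,t_{r\ell}\in C(\C)$ algebraically independent over $\Qbar$. The point $P_0+\sum\psi_i(t_i)$ is generic on $W_P$ over $\Qbar$, so it lies in $X\smallsetminus Z(X)$. It also lies in the group generated by $\Gamma_2$ and all $\psi(t_i)$ with $\psi\in M$. This group has finite rank, so by the Mordell--Lang theorem it meets $X\smallsetminus Z(X)$ in a finite set. Hence there are only finitely many varieties $W_P$. Their union is dense in $X$, so one of them equals $X$.
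\end{proof}

\begin{remark}\label{rem:rank}
If $\calS$ is thick, $\calS'$ is infinite, and $M\ne M_0$, then $\Gamma(\calS')$ has infinite rank. Otherwise we could take $\Gamma_0=\Gamma(\calS')$, contradicting Lemma~\ref{lem:indep}.
\end{remark}

\section{Tori and sparse polynomials}\label{sec:tori}

\begin{lemma}\label{lem:sparse}
Let $C=D=\G_m$ and $G=\G_m^n$, and let $\pi(t)=t$ or $\pi(t)=t^2$. If $\calS$ satisfies condition \textup{(1)} of Theorem~\ref{thm:tori}, then $\calS$ is thick.
\end{lemma}

\begin{proof}
Every morphism $\G_m\to\G_m^n$ is given by monomials. If its image is not in $X$, then the preimage of $X$ consists of roots of a nonzero polynomial $g\in\Qbar[t]$ whose number of terms is bounded in terms of $X$. The same is true of the image of this set under $\pi$, as one sees from $g(t)g(-t)$.

Suppose that such a polynomial, with exponents $e_1,\dots,e_m$, vanishes on all but $k$ points of an orbit $O$ of large size $d$. Then some $m\times m$ minor of the matrix $(\alpha^{e_j})_{\alpha\in O,\,j\le m}$ vanishes. Since $A_d$ is $m$-transitive, they all vanish. The kernel of the matrix is nonzero and Galois-stable, so it contains a nonzero rational vector. By (1), this happens for finitely many $O$.
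\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
Take $\pi(t)=t$, $M=\Hom(\G_m,\G_m^n)$, and $\Gamma_0$ trivial. Assume (1). Then (2) follows from Lemma~\ref{lem:sparse} and Theorem~\ref{thm:GML}. For (3), apply Proposition~\ref{prop:main}. Each $\psi_i(C)$ is a subtorus and $P\notin Z(X)$, so $k=0$. Thus the weight of $P$ is constant on each orbit, and $P\in\Gamma_1\cdot(\Q^\times)^n$. Since $\Gamma_1$ is finitely generated, (3) follows.

Now suppose that (1) fails. For some $k$, infinitely many orbits consist of roots of polynomials with exactly $k$ terms. Choose distinct $\alpha_1,\dots,\alpha_k$ in each such orbit. These choices form an incomplete set. If $e_1,\dots,e_k$ are the exponents of the polynomial, then
\[
\det(\alpha_i^{e_j})=\sum_{\tau\in S_k}\pm\prod_i\alpha_i^{e_{\tau(i)}}=0.
\]
Divide a minimal vanishing subsum by one of its terms. This gives a solution of one of the finitely many equations $\pm u_1\pm\dots\pm u_m=1$ with $m<k!$, in which no subsum on the left vanishes. Such a solution lies outside $Z(X)$, where $X$ is the hypersurface defined by the equation. So either (2) or (3) puts all the numbers $u_1$ in one number field, which we include in $K$. But $u_1=\prod\alpha_i^{b_i}$ with $(b_i)\ne0$. This contradicts Lemma~\ref{lem:indep}.
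\end{proof}

\section{Abelian varieties}\label{sec:abelian}

In this section $G$ is an abelian variety. The elements of $M$ then extend to the smooth completion of $C$, so we assume that $C$ and $D$ are projective. The \emph{field of an orbit} is $K_0(\alpha)$, for any point $\alpha$ of the orbit.

\begin{proposition}\label{prop:thick}
Each of the following conditions implies that $\calS$ is thick, for all $\pi$, $G$, and $M$.
\begin{enumerate}
\item[(R)] The field of each sufficiently large orbit $O$ has a prime of residue characteristic $p_O$ and ramification index $e_O$, where $e_O\to\infty$ and $e_O/p_O\to0$ as $|O|\to\infty$.
\item[(L)] $D=\PP^1_\Q$, and for infinitely many primes $p$ there is $\rho<1$ such that the number of $\alpha\in O$ with $|\alpha|_p\le\rho$ tends to infinity with $|O|$.
\end{enumerate}
\end{proposition}

Fix a closed $X\subseteq G$ and generators $\psi_1,\dots,\psi_s$ of $M$. Spread out all the data over a ring $\mathcal O_K[1/N_0]$ so that $C$ and $G$ have good reduction. For large $p$ and an embedding $\Qbar\to\C_p$, an integral local parameter identifies each residue disc of $C(\C_p)$ with the open unit disc.

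The following bound is uniform in $\psi$, whose degree is unbounded. It is an abelian counterpart of Lenstra's bound for $p$-adic roots of sparse polynomials \cite{Len}. The use of Noetherianity to obtain uniformity is a standard idea; see \cite{DvdD}.

\begin{lemma}\label{lem:zeros}
Let $Y=\{c:Q+\psi(c)\in X\}$, where $Q\in G(\Qbar)$, $\psi\in M$, and $Q+\psi(C)\not\subseteq X$. Let $p$ be larger than a constant depending only on the fixed data.
\begin{enumerate}
\item The number of points of $Y$ in a closed disc of radius $p^{-2/(p-1)}$ is bounded independently of $Q$, $\psi$, $p$, the embedding, and the disc.
\item For a fixed embedding and a fixed closed disc of radius $\rho<1$, the number of points of $Y$ in the disc is bounded independently of $Q$ and $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta$ be as in the proof of Lemma~\ref{lem:cube}. We may assume that the zero section of $G$ lies in a standard affine chart $W$. Let $\Phi_b$ be the universal polynomial of degree at most $\delta$ on $W$, with coefficient vector $b$. Cover the model of $C$ by finitely many affine open sets $V$, each with an \'etale coordinate $t$.

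Let $c_0\in C(\Qbar)$ be a center of the disc, and choose $V$ containing its reduction. Parametrize the residue disc by $u=t-t(c_0)$, and write $\psi=\sum a_i\psi_i$. Some equation of $X-Q-\psi(c_0)$ does not vanish on $\psi(C)-\psi(c_0)$. Scaling it, we find a $p$-adically integral vector $b$ such that
\[
f(u)=\Phi_b\bigl(\psi(c(u))-\psi(c_0)\bigr)=\sum_k f_ku^k
\]
is a nonzero power series vanishing at the points of $Y$ in the residue disc. The number of its zeros in $|u|\le\rho$ is the largest $k$ that maximizes $|f_k|\rho^k$.

(1) The derivative $\theta_i=d\psi_i/dt$ is a regular function on $V$ with values in the invariant vector fields of $G$. So $\partial=\partial/\partial t+\sum a_i\theta_i$ is a derivation of the Noetherian ring $\mathcal O(V\times W)[a,b]$, where $a$ and $b$ are now indeterminates. By the chain rule,
\[
f^{(k)}(0)=(\partial^k\Phi)(c_0,0,a,b).
\]
The ideal generated by all $\partial^k\Phi$ is generated by those with $k<m$, for some $m$ independent of $p$. We evaluate at an integral point, so $|f^{(k)}(0)|\le\mu$ for all $k$, where $\mu=\max_{j<m}|f^{(j)}(0)|>0$. For $\rho=p^{-2/(p-1)}$ we have $|1/k!|\le\rho^{-k/2}$. Hence, for $k\ge2m$,
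\[
|f_k|\rho^k\le\mu\rho^{m}<\max_{j<m}|f_j|\rho^j .
\]
So $f$ has fewer than $2m$ zeros in the disc.

(2) Now $c_0$ is fixed, and is defined over a finite extension $L$ of $\Q_p$ containing $K$. Choose $\rho'\in p^\Q$ with $\rho<\rho'<1$. The maps $\phi_i(u)=\psi_i(c(u))-\psi_i(c_0)$ take values in the formal group of $G$, and $|\phi_i(u)|\le|u|$. In the formal group, $|[p]z|\le\max(|p||z|,|z|^2)$. So there is a power $q$ of $p$ such that $|[q]\phi_i(u)|\le|p|$ for $|u|\le\rho'$.

Write $a=a'+qa''$ with $0\le a_i'<q$. There are finitely many choices of $a'$, and we fix one. Then
\[
\psi(c(u))-\psi(c_0)=\sum_i[a_i']\phi_i(u)+\exp\Bigl(\sum_ia_i''\log[q]\phi_i(u)\Bigr).
\]
The right-hand side is analytic on the polydisc $|a''|\le1$, $|u|\le\rho'$, with values in the formal group. Thus each $f_k$ is the value at $(a'',b)$ of an element $\mathbf f_k$ of the Tate algebra $L\langle a'',b\rangle$, and $\|\mathbf f_k\|\le\rho'^{-k}$.

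Ideals of a Tate algebra are finitely generated and closed. By the open mapping theorem, there are $m$ and $\kappa$ such that $\mathbf f_k=\sum_{j<m}g_{kj}\mathbf f_j$ with $\|g_{kj}\|\le\kappa\|\mathbf f_k\|$ for all $k$. Therefore
\[
|f_k|\rho^k\le\kappa\rho^{-m}(\rho/\rho')^k\max_{j<m}|f_j|\rho^j,
\]
which bounds the number of zeros.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thick}]
We must show that $|O\smallsetminus\pi(Y)|\to\infty$, uniformly in $Y$.

Assume (R). For large $O$, the prime $p=p_O$ is unramified in $K$, and an inertia group at $p$ has an orbit $J\subseteq O$ of size $e_O$. The set $\pi^{-1}(J)$ is a union of at most $|H|$ inertia orbits, each of some size $e\le|H|e_O\le(p-1)/2$. Such an orbit lies in one residue disc, and all its points are defined over the unique extension of $\Q_p^{\mathrm{ur}}$ of degree $e$. So its diameter is at most $p^{-1/e}\le p^{-2/(p-1)}$. By Lemma~\ref{lem:zeros}(1), $|J\cap\pi(Y)|$ is bounded, while $|J|\to\infty$.

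Assume (L), and fix a sufficiently large prime $p$ as in that condition. The points $c$ with $|\pi(c)|_p\le\rho$ lie in the closed discs of radius $\rho^{1/|H|}$ around the points of $\pi^{-1}(0)$. Now apply Lemma~\ref{lem:zeros}(2).
\end{proof}

\section{Zilber--Pink for curves}\label{sec:ZP}

Let $C=E$ be an elliptic curve and $H\subseteq\{\pm1\}$. In place of thickness we assume the following.
\begin{enumerate}
\item[(U)] For every $b$, the fields of all but finitely many orbits have a prime whose residue characteristic and ramification index both exceed $b$.
\end{enumerate}

\begin{theorem}\label{thm:ZP}
Let $\calS$ be generic and satisfy \textup{(U)}, and let $\calS'$ be admissible. Let $\Gamma\subseteq E(\Qbar)$ be generated by $\pi^{-1}(\calS')$ and a group of finite rank. Then the conclusion of Theorem~\ref{thm:ZP-intro} holds for $\Gamma$.
\end{theorem}

For an irreducible subvariety $V$ of an abelian variety, let $\langle V\rangle$ be the smallest torsion coset containing $V$. A component $Y$ of $V\cap T$, where $T\subseteq\langle V\rangle$ is a torsion coset, is \emph{atypical} if $\dim Y>\dim V+\dim T-\dim\langle V\rangle$.

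\begin{theorem*}[{\cite[Theorem 1.1]{OAI}}]
An irreducible subvariety of an abelian variety over $\Qbar$ has only finitely many maximal atypical subvarieties.
\end{theorem*}

It follows that there is a finite set $\mathcal W(V)$ of irreducible subvarieties of $V$ such that every $x\in V(\Qbar)$ lies in some $W\in\mathcal W(V)$ with
\begin{equation}\label{eq:defect}
\dim\langle W\rangle-\dim W\le\dim\langle x\rangle.
\end{equation}
Indeed, if \eqref{eq:defect} fails for $W=V$, then $x$ lies in a maximal atypical subvariety, and we use induction on the dimension.

Fix a curve $X\subseteq E^n$ contained in no proper coset, with $n\ge2$. We apply \eqref{eq:defect} to a power of $X$, following Stoll's way of deriving uniform bounds from Zilber--Pink \cite{Sto}.

\begin{lemma}\label{lem:grid}
There is $s$ such that, for every surjective homomorphism $\phi\colon E^n\to E^2$, there are no $s^2$ distinct points $P_{ij}\in X(\Qbar)$, $1\le i,j\le s$, with $\phi(P_{ij})$ of the form $u_i+v_j$. In particular, every fiber of $\phi|_X$ has fewer than $s^2$ points.
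\end{lemma}

\begin{proof}
Suppose that such an array exists. Each $4\times4$ subarray is a point $x\in X^{16}$, and its second differences are killed by $\phi$. So $x$ lies in the kernel of a surjection $E^{16n}\to E^{18}$. By \eqref{eq:defect}, it lies in some $W\in\mathcal W(X^{16})$ with
\begin{equation}\label{eq:18}
\dim W+\codim\langle W\rangle\ge18.
\end{equation}
Let $m$ be large in terms of $X$. If $s$ is large enough, the product Ramsey theorem gives an $m\times m$ subarray all of whose ordered $4\times4$ subarrays lie in the same such $W$. We keep only this subarray.

Consider the homomorphisms $\sum_{i,j}\lambda_{ij}\colon(E^n)^{16}\to E$ that are constant on $W$. Suppose that all their components $\lambda_{ij}$ are proportional, over $\End(E)\otimes\Q$, to one nonzero $\lambda$. Then $\langle W\rangle$ is stable under the identity component of $(\ker\lambda)^{16}$, so its image in $E^{16}$ has the same codimension. Since $\lambda$ is finite on $X$, we get $\dim W\le16-\codim\langle W\rangle$, contradicting \eqref{eq:18}. Hence two components $\lambda,\lambda'$, depending only on $W$, define a surjection $\mu=(\lambda,\lambda')\colon E^n\to E^2$.

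Say $\lambda$ occurs in position $(i,j)$. Let the $i$th row and $j$th column of a $4\times4$ subarray range over the indices in $[4,m-3]$, keeping the other rows and columns fixed outside this range. An alternating sum of four of the resulting relations gives
\[
\lambda(P_{ab}-P_{a'b}-P_{ab'}+P_{a'b'})=0\qquad(4\le a,a',b,b'\le m-3).
\]
The same holds for $\lambda'$. So $\mu(P_{ab})=u_a'+v_b'$ in this range.

The curve $Y=\mu(X)$ is not a coset, so its stabilizer is finite. The fibers of $\mu|_X$ have bounded size, so the numbers of distinct $u_a'$ and of distinct $v_b'$ tend to infinity with $m$. Thus there are two different translates $Y-u_a'$ and $Y-u_{a'}'$, and both contain every $v_b'$. They meet in at most $Y\cdot Y$ points, which is a contradiction for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ZP}]
We use Section~\ref{sec:GML} with $G=E^2$ and $M=\Hom(E,E^2)$. We choose $\Gamma_0$ so that every homomorphism $E^n\to E^2$ maps $\Gamma^n$ into $\Gamma(\calS')$, and $K$ so that $X$ is defined over it. Let $P$ be a smooth point of $X$ lying in $\Gamma^n+B$, with $\codim B\ge2$. There is a surjection $\phi\colon E^n\to E^2$ killing $B$, and $\phi(P)$ has a weight $\xi$ supported above $\calS'$.

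\medskip
First we show that $\phi(P)$ involves at most one generator, up to a group of finite rank. Let $\sigma_1,\dots,\sigma_s,\tau_1,\dots,\tau_s$ be moves such that $\sigma_i$ and $\tau_j$ have disjoint supports for all $i,j$. Lift $\sigma_i\tau_j$ to $\Gal(\Qbar/F)$ and apply it to $P$. By \eqref{eq:cube}, we get points $P_{ij}\in X$ with $\phi(P_{ij})=u_i+v_j$. If the weights $\sigma_i\tau_j\xi$ were pairwise distinct, so would be the points, by Lemma~\ref{lem:indep}. This is excluded by Lemma~\ref{lem:grid}.

In particular, there are no $2s$ moves with disjoint supports that change $\xi$. So $\phi(P)$ has a decomposition \eqref{eq:decomp} with $P_0\in\Gamma_2$. Moreover $k\le1$. Otherwise we could let the $\sigma_i$ take $\pi(c_1)$ to $s$ new points and the $\tau_j$ take $\pi(c_2)$ to $s$ further new points, each fixing the other generators in \eqref{eq:decomp}. The weights would again be distinct.

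Choose a number field $K_1\supseteq K$ such that every element of $\Gamma_2$ has a positive multiple in $E^2(K_1)$. Replacing $\phi$ by a multiple, we have either $\phi(P)\in E^2(K_1)$, or
\begin{equation}\label{eq:one}
\phi(P)\in E^2(K_1)+\psi(c),\qquad0\ne\psi\in M,
\end{equation}
where $\alpha=\pi(c)$ lies in a large orbit.

\medskip
Next we show that only finitely many $\alpha$ occur in \eqref{eq:one}. By Lemma~\ref{lem:grid}, $[K_1(P,\alpha):K_1(\alpha)]\le2s^2$. Composing $\phi$ with a nonzero map $E^2\to E$ that kills $\psi(E)$, we get a nonzero $\lambda\colon E^n\to E$ with $\lambda(P)\in E(K_1)$. The order $\End(E)$ has finitely many ideal classes. So $\lambda$ is proportional to some $\lambda_0\in\End(E)^n$ whose coordinates generate an ideal from a fixed finite list.

The point $R=\lambda_0(P)$ has a positive multiple in $E(K_1)$. By Lemma~\ref{lem:moves}, applied with $K_1$ in place of $K$, all but finitely many orbits remain irreducible over the field generated by all such points. For $\alpha$ in these orbits,
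\[
[K_1(R):K_1]=[K_1(R,\alpha):K_1(\alpha)]\le2s^2.
\]

Let $\widetilde X$ be the normalization of $X$, of genus $g$. Since $X$ lies in no proper coset, the invariant differentials of $E^n$ inject into the differentials of $\widetilde X$. This remains true modulo all large primes. So, modulo every prime outside a finite set independent of $P$, the map $\lambda_0\colon\widetilde X\to E$ pulls back the invariant differential to a nonzero regular differential. That differential has $2g-2$ zeros, so the ramification indices of the reduced map are at most $2g-1$. Hence at most $2g-1$ points of the fiber above $R$ have the same reduction. In particular, the orbit of $P$ under an inertia group of $K_1(R)$ has at most $2g-1$ points.

An element of $\Gal(\Qbar/K_1)$ that fixes $P$ also fixes $\psi(c)$, and therefore fixes $\alpha$, by Lemma~\ref{lem:indep}. So all ramification indices of $K_0(\alpha)/K_0$ at large primes are at most $2s^2(2g-1)[K_1:K_0]$. By (U), only finitely many $\alpha$ occur.

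\medskip
Thus $\phi(P)\in E^2(K_2)$ for a number field $K_2$ independent of $P$. Let $\Gamma_3$ be the division group of $E(K_2)$. Then $P\in\Gamma_3^n+\ker\phi$, and $\Gamma_3$ has finite rank. For groups of finite rank the finiteness statement of the theorem is known; see \cite[Theorem 1.1]{HP} and the finite rank corollary in \cite[\S1]{OAI}.
\end{proof}

\section{Classical polynomial sequences}\label{sec:classical}

\begin{proposition}\label{prop:classical}
Every classical set is generic and satisfies \textup{(U)} and condition \textup{(1)} of Theorem~\ref{thm:tori}. The Legendre set satisfies \textup{(R)}, and the others satisfy \textup{(L)}. For the Legendre set and the cover $x\colon E\to\PP^1$, the irreducibility condition in Definition~\ref{def:thick}\textup{(b)} holds.
\end{proposition}

\begin{proof}
Up to constants, $H_{2m}(x)$ is $L_m^{(-1/2)}(x^2)$ and $H_{2m+1}(x)$ is $xL_m^{(1/2)}(x^2)$. So the Hermite set is a union of two Laguerre sets.

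For large degree the Galois group contains the alternating group. This is due to Schur for $e_n$ (see \cite{Col}), to Hajir \cite{Haj} for $L_n^{(a)}$, and to Nguyen-Dang \cite[Theorem 1.2]{ND} for $P_{2m}$ and $P_{2m+1}/x$, viewed as polynomials in $x^2$. If two such orbits of size greater than $6$ have the same splitting field, then they have the same size and their fields are isomorphic. So, to prove genericity, it remains to distinguish the two fields of degree $m$ in the Hermite and Legendre cases. We do this while checking the local conditions. All the primes chosen below exist for large $n$, by the prime number theorem for arithmetic progressions.

\medskip
\emph{Laguerre, Hermite, and exponential polynomials.} Write $a=u/w$ in lowest terms, with $w>0$. The monic multiple of $L_n^{(a)}$ is
\[
\sum_{i=0}^n(-1)^{n-i}\binom ni(a+i+1)\cdots(a+n)\,x^i .
\]
Choose a prime $p=wj+u$ with $3n/4<j<n$. Among $a+1,\dots,a+n$, only $a+j$ has positive valuation, and this valuation is $1$. So the Newton polygon starts with a segment from $(0,1)$ to $(j',0)$, where $j'\ge j$, with equality if $p>n$. This gives a prime of ramification index $j'$, proving (U). Similarly, a prime $p\in(n/2,n]$ gives ramification index $p$ for $n!\,e_n$.

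For $L_m^{(\pm1/2)}$, a single prime $p\in(3m/2+1,2m-1)$ gives the indices $(p\mp1)/2$. They are different and both exceed $m/2$, so the two fields are not isomorphic.

Now fix any prime $p\nmid w$. In both monic families, the coefficient of $x^{n-i}$ has valuation at least $\lfloor i/p\rfloor$. If exactly $i\ge1$ roots have valuation less than $1/(2p)$, then this coefficient has valuation less than $i/(2p)$, which forces $i<p$. This proves (L).

\medskip
\emph{Legendre polynomials.} We have
\[
2^nP_n(x)=\sum_{0\le k\le n/2}(-1)^k\binom nk\binom{2n-2k}{n}x^{n-2k}.
\]
Let $n<p<2n$ and $j=n-(p-1)/2$. The $k$th coefficient has valuation $1$ for $k<j$ and valuation $0$ for $k=j$. So the corresponding orbit contains $j$ numbers $\beta$ of valuation $-1/j$, each generating a totally ramified extension of $\Q_p$ of degree $j$. Choosing $p$ so that $j\to\infty$ and $j=o(n)$ gives (R) and (U). For $n=2m$ and $n=2m+1$, a single prime $p\in(2m+1,3m)$ gives two consecutive indices exceeding $m/2$. So the two fields are not isomorphic.

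For the irreducibility condition, let $K'$ be a field of definition of $f$ of degree at most $r$. Large orbits remain irreducible over $K'$, because $A_m$ has no proper subgroup of index at most $r$ for large $m$. It remains to show that $f(\beta)$ is not a square in $K'(\beta)$. Fix $h$ with $2^h>r$ and choose $p\equiv2n+1\pmod{2^{h+1}}$, so that $2^h\mid j$. At a place where $\beta$ has valuation $-1/j$, the ramification index of $K'(\beta)$ is $\operatorname{lcm}(j,e)$ for some $e\le r$, by Abhyankar's lemma. This is an odd multiple of $j$. Since $f$ is a fixed cubic and $p$ is large, $f(\beta)$ has valuation $-3/j$. So it is not a square.

\medskip
\emph{Sparse multiples.} A nonzero rational polynomial with $k$ terms has fewer than $k$ positive roots, by Descartes' rule. In the Laguerre, Hermite, and Legendre cases, all but boundedly many points of each orbit are positive \cite[Theorems 3.3.1 and 6.73]{Sze}. This gives condition (1) for these sets.

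The nonzero roots of a polynomial with $k$ terms also have fewer than $k$ distinct $p$-adic valuations. By \cite{Col}, the number of distinct valuations of the roots of $e_n$ is the number of nonzero digits of $n$ in base $p$. By a theorem of Senge and Straus \cite{SS}, the total number of nonzero digits of $n$ in bases $2$ and $3$ tends to infinity. This gives condition (1) for truncated exponentials.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:classical} and \ref{thm:ZP-intro}]
For Theorem~\ref{thm:classical}(1), take $C=\G_m$, $\pi(t)=t^2$, and $G=\G_m^n$, and let $M$ be generated by $\Hom(\G_m,\G_m^n)$ and $\{\pm1\}^n$. For (2), take $C=E$, $\pi=x$, $G=E^n$, and $M=\Hom(E,E^n)$. By Proposition~\ref{prop:classical}, Lemma~\ref{lem:sparse}, and Proposition~\ref{prop:thick}, the hypotheses of Theorem~\ref{thm:GML} hold. In both cases every $\psi(C)$ is a coset, so we obtain Mordell--Lang groups. They have infinite rank by Remark~\ref{rem:rank}. Finally, Theorem~\ref{thm:ZP-intro} follows from Proposition~\ref{prop:classical} and Theorem~\ref{thm:ZP}.
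\end{proof}

\begin{thebibliography}{DvdD88}

\bibitem[Abr94]{Abr} D. Abramovich, \emph{Subvarieties of semiabelian varieties}, Compositio Math. \textbf{90} (1994), 37--52.

\bibitem[BK26]{BK} L. Bary-Soroker and B. Kadets, \emph{Generic Manin--Mumford}, arXiv:2609.09354.

\bibitem[BP09]{BP} A. Buium and B. Poonen, \emph{Independence of points on elliptic curves arising from special points on modular and Shimura curves, I: Global results}, Duke Math. J. \textbf{147} (2009), 181--191.

\bibitem[BZ95]{BZ} E. Bombieri and U. Zannier, \emph{Algebraic points on subvarieties of $\G_m^n$}, Int. Math. Res. Not. (1995), no.~7, 333--347.

\bibitem[Col87]{Col} R. Coleman, \emph{On the Galois groups of the exponential Taylor polynomials}, Enseign. Math. \textbf{33} (1987), 183--189.

\bibitem[Den26]{Deng} Z. Deng, \emph{A proof of the irreducibility conjecture for Legendre polynomials}, arXiv:2609.22336.

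\bibitem[DvdD88]{DvdD} J. Denef and L. van den Dries, \emph{$p$-adic and real subanalytic sets}, Ann. of Math. \textbf{128} (1988), 79--138.

\bibitem[Fal94]{Fal} G. Faltings, \emph{The general case of S. Lang's conjecture}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.

\bibitem[Haj05]{Haj} F. Hajir, \emph{On the Galois group of generalized Laguerre polynomials}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 517--525.

\bibitem[HP16]{HP} P. Habegger and J. Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 813--858.

\bibitem[Lau84]{Lau} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem[Len99]{Len} H. W. Lenstra, Jr., \emph{On the factorization of lacunary polynomials}, Number Theory in Progress, vol.~1, de Gruyter, 1999, 277--291.

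\bibitem[McQ95]{McQ} M. McQuillan, \emph{Division points on semi-abelian varieties}, Invent. Math. \textbf{120} (1995), 143--159.

\bibitem[ND26]{ND} K.-H. Nguyen-Dang, \emph{Arithmetic of Jacobi polynomials}, arXiv:2611.35364.

\bibitem[Ope26]{OAI} OpenAI, \emph{The abelian Zilber--Pink conjecture}, preprint, September 24, 2026, \url{https://github.com/openai/math}.

\bibitem[PT19]{PT} J. Pila and J. Tsimerman, \emph{Independence of CM points in elliptic curves}, arXiv:1907.02737.

\bibitem[SS73]{SS} H. G. Senge and E. G. Straus, \emph{PV-numbers and sets of multiplicity}, Period. Math. Hungar. \textbf{3} (1973), 93--100.

\bibitem[Sto19]{Sto} M. Stoll, \emph{Uniform bounds for the number of rational points on hyperelliptic curves of small Mordell--Weil rank}, J. Eur. Math. Soc. \textbf{21} (2019), 923--956.

\bibitem[Sze75]{Sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

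\bibitem[Voj96]{Voj} P. Vojta, \emph{Integral points on subvarieties of semiabelian varieties, I}, Invent. Math. \textbf{126} (1996), 133--181.

\end{thebibliography}
\end{document}
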